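# Square compactness beyond weak compactness: measurability and the failure of squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marun proved that an uncountable cardinal $\kappa$ is $\kappa$-square compact if and only if it is weakly compact. We show that square compactness is much stronger at larger weights. If $\kappa$ is $\lambda$-square compact, then $\square(\nu)$ fails for every regular $\nu\in[\kappa,\lambda]$, so $\kappa^+$-square compactness already gives an inner model with a proper class of Woodin cardinals. If $\kappa$ is $2^\kappa$-square compact, then $\kappa$ is weakly measurable, ineffable and Ramsey, and it is measurable if $2^\kappa=\kappa^+$. The first result follows from a construction, from $\square(\nu)$, of two Lindelöf groups whose product has Lindelöf degree $\nu$.

## 1. Introduction

Throughout, $\kappa$ is an uncountable cardinal. A space is *$\kappa$-compact* if every open cover has a subcover of size $<\kappa$. The cardinal $\kappa$ is *$\lambda$-square compact* if $X^2$ is $\kappa$-compact for every $\kappa$-compact space $X$ of weight at most $\lambda$. By taking topological sums, this is equivalent to the same statement for products $X\times Y$. The cardinal is *square compact* if this holds for all $\lambda$. All our counterexamples are zero-dimensional and Hausdorff, so our results also hold if the definition is restricted to such spaces. We write $L(X)$ for the Lindelöf degree of $X$.

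### Previous results

Hajnal and Juhász [HJ] proved that a $2^\kappa$-square compact cardinal $\kappa$ is weakly compact. Buhagiar and Džamonja [BD] proved that $\kappa$-square compactness is equivalent to weak compactness when $\kappa^{<\kappa}=\kappa$. Marun [M] removed this assumption by showing that every $\kappa$-square compact cardinal $\kappa$ is inaccessible.

Strongly compact cardinals are square compact. To our knowledge, weak compactness has remained the best lower bound in ZFC, even for full square compactness. Whether square compactness is equivalent to weak compactness is listed in [BD] as open since [HJ].

Two theorems of Usuba on Lindelöf spaces are closely related.

* After adding a Cohen real, the supremum of $L(X^2)$ over regular Lindelöf spaces $X$ is the least $\omega_1$-strongly compact cardinal [U1]. Thus square compact cardinals in such an extension are $\omega_1$-strongly compact.
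* Under CH, either $\square(\omega_2)$ or a Kurepa tree gives two regular Lindelöf spaces whose product has a closed discrete subset of size $>2^{\aleph_0}$ [U2].

Neither theorem improves the ZFC lower bound for square compactness.

### New results

A cardinal $\kappa$ is *weakly measurable* [S] if any $\kappa^+$ subsets of $\kappa$ are measured by a nonprincipal $\kappa$-complete filter.

**Main Theorem.** *Let $\kappa$ be $\lambda$-square compact, where $\lambda\ge\kappa>\omega$.*

1. *$\square(\nu)$ fails for every regular $\nu$ with $\kappa\le\nu\le\lambda$.*
2. *If $\lambda\ge\kappa^+$, there is an inner model with a proper class of Woodin cardinals and a proper class of strong cardinals.*
3. *If $\lambda\ge2^\kappa$, then $\kappa$ is weakly measurable, ineffable and Ramsey.*
4. *If $\lambda\ge 2^\kappa=\kappa^+$, then $\kappa$ is measurable.*

In particular, ZFC proves that the least weakly compact cardinal is not square compact, and GCH implies that every square compact cardinal is measurable.

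The Main Theorem follows from two independent constructions.

**Theorem A.** *Let $\nu>2^{\aleph_0}$ be regular and assume $\square(\nu)$. Then the Cantor group $2^\nu$ has Lindelöf subgroups $J_0,J_1$ such that $J_0\times J_1$ has an open cover with no subcover of size $<\nu$. In particular, $L(J_0\times J_1)=\nu$.*

For the second construction, write $A^1=A$ and $A^0=\kappa\setminus A$ for $A\subseteq\kappa$. Normal filters are understood to be proper and to contain the clubs. For regular $\kappa$, consider the following statement.

> $\mathrm{NF}(\kappa)$: for every $\Phi:2^{<\kappa^+}\to\mathcal P(\kappa)$ there are $b\in2^{\kappa^+}$ and a normal filter $F$ on $\kappa$ such that $\Phi(b\restriction\alpha)^{b(\alpha)}\in F$ for all $\alpha<\kappa^+$.

This says that the challenger has no winning strategy in a filter game of length $\kappa^+$, of the kind studied by Holy and Schlicht [HS].

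**Theorem B.** *Let $\kappa$ be weakly compact and suppose that $\mathrm{NF}(\kappa)$ fails. Then there are $\kappa$-compact subspaces $X_0,X_1$ of $\beta\kappa$ with $X_0\cap X_1=\kappa$. Consequently $X_0\times X_1$ has a closed discrete subset of size $\kappa$.*

Section 4 also derives a topological characterization of measurability, a separation of the levels of square compactness asked about in [M], and a lower bound for the strength of "$L(X\times Y)$ is bounded for Lindelöf $X,Y$".

We do not decide whether square compactness implies strong compactness, or whether $2^\kappa=\kappa^+$ can be dropped from (4).

**A correction.** The abstract and introduction of [BD] assert that the least weakly compact cardinal $\kappa$ can be $2^\kappa$-square compact, and that $2^\kappa$-square compactness is weaker in consistency strength than indescribability. These assertions are incompatible with parts (3) and (2) above. The argument described in [BD] obtains $\lambda$-square compactness from near $\lambda$-supercompactness in the models of [CGHS]. For a nonmeasurable $\kappa$, that argument can apply only when $\lambda<2^\kappa$, since a nearly $2^\kappa$-supercompact cardinal is measurable. Our proof of the Main Theorem does not use [BD].

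## 2. Lindelöf groups from $\square(\nu)$

Identify $\mathcal P(\nu)$ with $2^\nu$, carrying the product topology. An ideal on $\nu$ is then a subgroup of $2^\nu$. A *transversal* of a family of sets is a set meeting every member of the family.

### 2.1. A criterion for an ideal to be Lindelöf

**Lemma 2.1.** *Let $\nu$ be regular and uncountable, and let $J$ be an ideal on $\nu$ with the following properties.*

*(i) For each $\alpha<\nu$, the ideal $J\cap\mathcal P(\alpha)$ has a countable cofinal subset.*

*(ii) Every family of $\nu$ pairwise disjoint nonempty finite subsets of $\nu$ has a countable subfamily with no transversal in $J$.*

*Then $J$ is Lindelöf.*

*Proof.* Let $\mathcal C$ be a nonempty family of nonempty relatively closed subsets of $J$ that is closed under countable intersections. We must show that $\bigcap\mathcal C\neq\emptyset$. Put
$$\mathcal H=\{a\in[\nu]^{<\omega}:\ \exists C\in\mathcal C\ \forall x\in C\ (x\cap a\ne\emptyset)\}.$$
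Then $\emptyset\notin\mathcal H$, and we have:

$(*)$ If $r\notin\mathcal H$ is finite, then every countable subfamily of $\mathcal H$ has a transversal in $J$ that is disjoint from $r$.

Indeed, a single $C\in\mathcal C$ witnesses membership in $\mathcal H$ for the whole subfamily, and some $x\in C$ misses $r$.

Let $\mathcal H_0$ be the set of inclusion-minimal members of $\mathcal H$. Suppose $|\mathcal H_0|=\nu$. Then $\mathcal H_0$ contains a $\Delta$-system of size $\nu$, with root $r$ and nonempty petals. By minimality, $r\notin\mathcal H$. By $(*)$, every countable family of petals has a transversal in $J$, contradicting (ii). So $|\mathcal H_0|<\nu$, and $\bigcup\mathcal H_0\subseteq\alpha$ for some $\alpha<\nu$.

Let $\{y_m:m<\omega\}$ be cofinal in $J\cap\mathcal P(\alpha)$. Suppose each $y_m$ misses some $a_m\in\mathcal H_0$. By $(*)$, some $x\in J$ meets every $a_m$. But $x\cap\alpha\subseteq y_m$ for some $m$, a contradiction. Hence some $y=y_m$ is a transversal of $\mathcal H_0$, and so of $\mathcal H$.

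For each $C\in\mathcal C$, the closure $\overline C$ in $2^\nu$ meets $\mathcal P(y)$. Otherwise the open sets $\{x:\xi\in x\}$, for $\xi\notin y$, would cover the compact set $\overline C$, and a finite subcover would give a member of $\mathcal H$ disjoint from $y$. Since $\mathcal P(y)$ is compact, some $x\subseteq y$ lies in every $\overline C$. As $x\in J$, we have $x\in\bigcap\mathcal C$. ∎

### 2.2. Walks

A *$\square(\nu)$-sequence* is a sequence $\langle C_\beta:\beta<\nu\rangle$ such that:

* $C_{\beta+1}=\{\beta\}$, and $C_\beta$ is club in $\beta$ for limit $\beta$;
* $C_\delta=C_\beta\cap\delta$ whenever $\delta\in\operatorname{acc}(C_\beta)$;
* there is no *thread*, that is, no club $C\subseteq\nu$ with $C\cap\delta=C_\delta$ for all $\delta\in\operatorname{acc}(C)$.

Here $\operatorname{acc}(C)=\{\delta\in C:\sup(C\cap\delta)=\delta>0\}$. Fix such a sequence, where $\nu>2^{\aleph_0}$ is regular. Todorcevic's function $\rho_2$ is defined by $\rho_2(\xi,\xi)=0$ and
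$$\rho_2(\xi,\beta)=\rho_2(\xi,\min(C_\beta\setminus\xi))+1\qquad(\xi<\beta).$$
The next lemma is standard [T]. We include the proof.

**Lemma 2.2.**

*(a) If $\delta\le\beta<\nu$ and $\delta$ is a nonzero limit, there is $d(\delta,\beta)<\omega$ such that $\rho_2(\xi,\beta)=\rho_2(\xi,\delta)+d(\delta,\beta)$ for all sufficiently large $\xi<\delta$. If $\delta<\beta$ and $\delta\notin\operatorname{acc}(C_\beta)$, then $d(\delta,\beta)\ge1$.*

*(b) If $\alpha\le\beta<\nu$, then $|\rho_2(\xi,\alpha)-\rho_2(\xi,\beta)|$ is bounded for $\xi<\alpha$.*

*(c) Every unbounded set $S\subseteq\nu$ of nonzero limit ordinals contains $\delta<\beta$ with $d(\delta,\beta)\ge1$.*

*Proof.* (a) Use induction on $\beta$. If $\beta=\delta$ or $\delta\in\operatorname{acc}(C_\beta)$, then $C_\beta\cap\delta=C_\delta$, and $d(\delta,\beta)=0$ works. Otherwise $C_\beta\cap\delta$ is bounded in $\delta$. Put $\beta'=\min(C_\beta\setminus\delta)<\beta$. Then $\rho_2(\xi,\beta)=\rho_2(\xi,\beta')+1$ for all large $\xi<\delta$, so $d(\delta,\beta)=d(\delta,\beta')+1$ works.

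(b) Otherwise let $\delta\le\alpha$ be least such that the difference is unbounded on $\delta$. Then $\delta$ is a nonzero limit. By (a), the difference is constant on a final segment of $\delta$, which contradicts minimality.

(c) Otherwise $\delta\in\operatorname{acc}(C_\beta)$ for all $\delta<\beta$ in $S$, and $\bigcup_{\beta\in S}C_\beta$ is a thread. ∎

For finite $a\subseteq\delta$, write $\rho_2[a,\delta]=\{\rho_2(\xi,\delta):\xi\in a\}$. For $w\subseteq\omega$, write $w+n=\{k+n:k\in w\}$. The key point is that the sets $\rho_2[a,\delta]$ run through a whole arithmetic progression.

**Lemma 2.3.** *Let $\mathcal A$ be a family of $\nu$ pairwise disjoint nonempty finite subsets of $\nu$. There are $\delta<\nu$, a finite $w\subseteq\omega$, an integer $d\ge1$, and sets $a_j\in\mathcal A$ for $j<\omega$, such that $a_j\subseteq\delta$ and $\rho_2[a_j,\delta]=w+jd$.*

*Proof.* There is a club $D$ of limit ordinals $\delta<\nu$ such that every interval $(\eta,\delta)$ with $\eta<\delta$ includes a member of $\mathcal A$. For $\delta\in D$ of cofinality $\omega_1$, put
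$$P(\delta)=\{w\in[\omega]^{<\omega}:\ \forall\eta<\delta\ \exists a\in\mathcal A\ (a\subseteq(\eta,\delta)\text{ and }\rho_2[a,\delta]=w)\}.$$
There are only countably many $w$, and $\operatorname{cf}\delta=\omega_1$. So there is $\eta(\delta)<\delta$ such that
$$\rho_2[a,\delta]\in P(\delta)\quad\text{whenever }a\in\mathcal A\text{ and }a\subseteq(\eta(\delta),\delta).\tag{1}$$
In particular, $P(\delta)\neq\emptyset$. By Fodor's lemma and $\nu>2^{\aleph_0}$, there is a stationary set $S$ on which $\eta(\delta)$ and $P(\delta)$ take constant values $\eta$ and $P$. By Lemma 2.2(c), choose $\delta<\beta$ in $S$ with $d=d(\delta,\beta)\ge1$.

Let $w\in P=P(\delta)$. Choose $a\in\mathcal A$ with $a\subseteq(\eta,\delta)$ and $\rho_2[a,\delta]=w$, and with $\min a$ large enough for Lemma 2.2(a) to apply. Then $\rho_2[a,\beta]=w+d$. By (1) at $\beta$, we get $w+d\in P(\beta)=P$.

Thus $P$ is closed under translation by $d$. For any $w\in P$, all the sets $w+jd$ belong to $P(\delta)$, which gives the required $a_j$. ∎

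### 2.3. Proof of Theorem A

Partition $\omega=E_0\cup E_1$ so that each part contains arbitrarily long intervals. This partition plays the role that a Cohen real and its complement play in [U1]. For $i<2$, $\beta<\nu$ and $m<\omega$, define
$$Q_i(\beta,m)=\{\xi<\beta:\operatorname{dist}(\rho_2(\xi,\beta),E_i)\le m\},$$
$$J_i=\{x\subseteq\nu:\ x\subseteq Q_i(\beta,m)\text{ for some }\beta,m\}.$$
If $\alpha\le\beta$ and $k$ is a bound from Lemma 2.2(b), then
$$Q_i(\alpha,m)\subseteq Q_i(\beta,m+k)\quad\text{and}\quad Q_i(\beta,m)\cap\alpha\subseteq Q_i(\alpha,m+k).$$
Hence $J_i$ is an ideal, and $\{Q_i(\alpha,m):m<\omega\}$ is cofinal in $J_i\cap\mathcal P(\alpha)$. This is condition (i) of Lemma 2.1.

For condition (ii), let $\mathcal A$ be given and take $\delta,w,d,a_j$ from Lemma 2.3. If $x\in J_i$, then $x\cap\delta\subseteq Q_i(\delta,m)$ for some $m$. Since $E_{1-i}$ contains arbitrarily long intervals, there is $j$ such that every member of $w+jd$ is at distance $>m$ from $E_i$. Then $x\cap a_j=\emptyset$. So $\{a_j:j<\omega\}$ has no transversal in $J_i$. Therefore $J_0$ and $J_1$ are Lindelöf.

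Every member of $J_i$ is bounded in $\nu$, so the open sets
$$O_\xi=\{(x,y)\in J_0\times J_1:\xi\notin x\cup y\}\qquad(\xi<\nu)$$
cover $J_0\times J_1$. For each $\beta<\nu$ we have $Q_0(\beta,0)\cup Q_1(\beta,0)=\beta$. Hence the point $(Q_0(\beta,0),Q_1(\beta,0))$ lies in no $O_\xi$ with $\xi<\beta$. As $\nu$ is regular, there is no subcover of size $<\nu$. The product has weight at most $\nu$, so $L(J_0\times J_1)=\nu$. ∎

## 3. Two $\kappa$-compact subspaces of $\beta\kappa$

In this section $\kappa$ is weakly compact and $\Phi$ witnesses the failure of $\mathrm{NF}(\kappa)$. We first turn $\Phi$ into a family of regressive functions. We then iterate these functions and record how many steps it takes to reach $0$. The construction is in the spirit of the point-resolving constructions of [D, U2], and the final use of the diagonal goes back to Novák [N].

Given a filter, a set is *null* if its complement is in the filter, and *positive* otherwise. The filter *decides* a set if it contains the set or its complement. We write $A\subseteq^*B$ if $A\setminus B$ is bounded in $\kappa$. We abbreviate $\{z<\kappa:d(z)\ge\xi\}$ to $\{d\ge\xi\}$, and similarly for other conditions.

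### 3.1. A family of regressive functions

Call $d:\kappa\to\kappa$ *regressive* if $d(0)=0$ and $d(z)<z$ for all $z>0$. If $d$ is regressive and has unbounded range, let $F_d$ be the filter generated by the sets $\{d\ge\xi\}$ for $\xi<\kappa$. It is proper and $\kappa$-complete, and it contains the cobounded sets.

Given a family $\mathcal D$ of such functions, let $\mathfrak A$ be the collection of subsets of $\kappa$ decided by every $F_d$ with $d\in\mathcal D$. This is a $\kappa$-complete field of sets containing the bounded sets.

**Lemma 3.1.** *There is a family $\mathcal D$ of regressive functions with unbounded range such that:*

*(a) $\{d\ge\xi\}\in\mathfrak A$ for all $d\in\mathcal D$ and $\xi<\kappa$;*

*(b) for distinct $d,e\in\mathcal D$ there is $\xi<\kappa$ with $\{d=\xi\}\in F_e$;*

*(c) every proper $\kappa$-complete filter $G$ of $\mathfrak A$ that contains the cobounded sets is included in $F_d$ for some $d\in\mathcal D$.*

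*Proof.* **Step 1: a tree of sets.** Define $S_t\subseteq\kappa$ for $t\in2^{<\kappa^+}$ by recursion. Put $S_\emptyset=\kappa$ and $S_{t^\frown i}=S_t\cap\Phi(t)^i$. If $t$ has limit length of cofinality $\theta\le\kappa$, fix a strictly increasing sequence $\langle t_\xi:\xi<\theta\rangle$ of initial segments with union $t$, and put
$$S_t=\begin{cases}\bigcap_{\xi<\theta}S_{t_\xi}&\text{if }\theta<\kappa,\\ \{z<\kappa:\forall\xi<z\ (z\in S_{t_\xi})\}&\text{if }\theta=\kappa.\end{cases}$$
By induction, $s\subseteq t$ implies $S_t\subseteq^*S_s$. Hence $S_s\cap S_t$ is bounded when $s$ and $t$ are incomparable.

Let $T$ be the set of $t$ such that $S_s$ is stationary for every $s\subsetneq t$. Call $t\in T$ a *leaf* if $S_t$ is nonstationary.

Every $b\in2^{\kappa^+}$ extends a leaf. Otherwise the sets $S_{b\restriction\alpha}$ form a $\subseteq^*$-decreasing $\kappa^+$-sequence of stationary sets. Any $\kappa$ of them almost contain a single later one, so together with the clubs they generate a normal filter. This filter contains every $\Phi(b\restriction\alpha)^{b(\alpha)}$, contrary to the choice of $\Phi$.

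**Step 2: the functions.** The family $\mathcal D$ consists of functions of two types.

*Type I.* Let $t$ be a leaf with $S_t$ unbounded, and fix a club $C$ disjoint from $S_t$. Put $d(z)=\sup(C\cap z)$ for $z\in S_t$, and $d(z)=0$ otherwise. Then $d$ is regressive with unbounded range, and $F_d$ is generated by the sets $S_t\setminus\zeta$ for $\zeta<\kappa$.

*Type II.* Let $t\in T$ have length of cofinality $\kappa$, and suppose that $S_s\setminus S_t$ is unbounded for every $s\subsetneq t$. Put $d(z)=\min\{\xi:z\notin S_{t_\xi}\}$ for $z\notin S_t$, and $d(z)=0$ otherwise. By the definition of $S_t$, the function $d$ is regressive. For $\xi>0$,
$$\{d\ge\xi\}=\Big(\bigcap_{\eta<\xi}S_{t_\eta}\Big)\setminus S_t.\tag{2}$$
This set is disjoint from $\xi$ and almost contains $S_{t_\xi}\setminus S_t$. So $d$ has unbounded range, and $F_d$ is generated by the sets $(S_s\setminus S_t)\setminus\zeta$ for $s\subsetneq t$ and $\zeta<\kappa$.

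**Step 3: proof of (a) and (b).** In Type I, $F_d$ contains $S_s$ for $s\subseteq t$, and it contains $\kappa\setminus S_s$ for all other $s\in T$. In Type II, $F_d$ contains $S_s$ for $s\subsetneq t$, and it contains $\kappa\setminus S_s$ for all other $s\in T$. Thus $S_s\in\mathfrak A$ for every $s\in T$. Now (a) follows from (2) in Type II. In Type I it holds because, for $\xi>0$, the set $\{d\ge\xi\}$ differs from $S_t$ by a bounded set.

The set $\{s\in T:S_s\in F_d\}$ determines both the node $t$ and the type of $d$. Hence, if $d\ne e$, the filters $F_d$ and $F_e$ decide some $S_s$ in opposite ways. So $\{d\ge\xi\}\notin F_e$ for some $\xi$, and then $\{d<\xi\}\in F_e$ by (a). The filter $F_e$ is $\kappa$-complete and decides each fibre of $d$, so it contains one of these fibres. This proves (b).

**Step 4: proof of (c).** In this step, "null" and "positive" refer to $G$. If all the sets $\{d\ge\xi\}$ are positive, then $G\subseteq F_d$, because $F_d$ decides every member of $G$. So suppose, towards a contradiction, that every $F_d$ contains a null set. Since bounded sets are null, Step 2 gives:

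(I) $S_t$ is null for every leaf $t$.

(II) If $t\in T$ has length of cofinality $\kappa$, then $S_s\setminus S_t$ is null for some $s\subsetneq t$.

Let $\Sigma$ be the set of non-leaves $s\in T$ for which both $S_{s^\frown0}$ and $S_{s^\frown1}$ are positive. Regard $\Sigma$ as a tree under inclusion. We claim that $|\Sigma|<\kappa$.

First, $\Sigma$ has no chain of order type $\kappa$. The union $t$ of such a chain would belong to $T$ and have length of cofinality $\kappa$. Given $s\subsetneq t$, choose $s'\supseteq s$ in the chain, and choose $i$ with $s'^\frown i\not\subseteq t$. The positive set $S_{s'^\frown i}$ is then almost contained in $S_s\setminus S_t$. As $s$ was arbitrary, this contradicts (II).

Second, level $\gamma$ of $\Sigma$ has size at most $2^{|\gamma|}$. Code a node $s$ on this level by $\langle s(\operatorname{dom}v_\eta):\eta<\gamma\rangle$, where $\langle v_\eta:\eta<\gamma\rangle$ lists its predecessors in $\Sigma$. The longest common initial segment of two incomparable members of $\Sigma$ is itself in $\Sigma$. So distinct nodes on the same level have distinct codes.

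Since $\kappa$ is inaccessible and has the tree property, the claim follows.

The sets $S_{s^\frown0}$, for $s\in\Sigma$, therefore generate a partition of $\kappa$ into fewer than $\kappa$ cells, each belonging to $\mathfrak A$. Let $W$ be a positive cell. We construct $b\in2^{\kappa^+}$ such that, for every $\alpha<\kappa^+$, we have $b\restriction\alpha\in T$ and $W\setminus S_{b\restriction\alpha}$ is null. By (I), a node with these two properties is never a leaf.

Suppose $s=b\restriction\alpha$ has been constructed. If $s\in\Sigma$, then $W$ is included in or disjoint from $S_{s^\frown0}$. If $s\notin\Sigma$, then one of $S_{s^\frown0},S_{s^\frown1}$ is null. In either case $W\setminus S_{s^\frown i}$ is null for some $i$, and we put $b(\alpha)=i$. At limits of cofinality $<\kappa$, the requirement is preserved by the $\kappa$-completeness of $G$. At limits of cofinality $\kappa$, it is preserved by (II).

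The resulting $b$ extends no leaf, contradicting Step 1. ∎

### 3.2. Iterating the functions

Regard $\beta\kappa$ as the space of ultrafilters on the discrete set $\kappa$, and identify $\kappa$ with the set of principal ultrafilters. For a function $f$ on $\kappa$, write $f(p)=\{A:f^{-1}A\in p\}$ for the image ultrafilter. An ultrafilter on $\kappa$ is *uniform* if it contains the cobounded sets.

For $r=\langle r_n:n<\omega\rangle\in\mathcal D^\omega$, put
$$r^{(0)}=\mathrm{id}_\kappa,\qquad r^{(n+1)}=r_n\circ r^{(n)},\qquad h_r(z)=\min\{n:r^{(n)}(z)=0\}.$$
Since each $r_n$ is regressive, $h_r:\kappa\to\omega$ is defined everywhere. Put
$$K_r=\{p\in\beta\kappa:\ r^{(n)}(p)\text{ is uniform for every }n\},\qquad Y=\kappa\cup\bigcup_{r\in\mathcal D^\omega}K_r.$$
Each $K_r$ is compact. Note that $r^{(n+1)}(p)$ is uniform if and only if $r^{(n)}(p)\supseteq F_{r_n}$.

**Lemma 3.2.** *The sets $K_r$ are pairwise disjoint. Moreover, for all $p\in Y$ and $r\in\mathcal D^\omega$:*

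*(a) for each $m$, $r^{(m)}(p)\cap\mathfrak A$ is a $\kappa$-complete ultrafilter of $\mathfrak A$;*

*(b) if $p\notin K_r$, then $h_r(p)$ is principal.*

*Proof.* Both statements are clear if $p$ is principal. An ultrafilter extending some $F_d$ has trace $F_d\cap\mathfrak A$ on $\mathfrak A$, and this trace is $\kappa$-complete. This proves (a) when $p\in K_r$.

Now let $p\in K_s$ with $s\neq r$, and let $n$ be least with $r_n\ne s_n$. For $m\le n$ we have $r^{(m)}(p)=s^{(m)}(p)\supseteq F_{s_m}$. By Lemma 3.1(b), $r_n$ is constant on a set in $F_{s_n}$. Hence $r^{(m)}(p)$ is principal for every $m>n$. This proves (a), and shows that $p\notin K_r$. Finally, $r^{(n+1)}$ is constant on a set in $p$. The function $h_r$ is bounded on that set, so $h_r(p)$ is principal. ∎

### 3.3. Proof of Theorem B

Choose disjoint sets $B_0,B_1$ of nonprincipal ultrafilters on $\omega$, each of size at most $2^{\aleph_0}$, such that every infinite subset of $\omega$ belongs to a member of $B_0$ and to a member of $B_1$. A recursion of length $2^{\aleph_0}$ achieves this, since each infinite set belongs to $2^{2^{\aleph_0}}$ nonprincipal ultrafilters. Define
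$$X_i=\kappa\cup\bigcup_{r\in\mathcal D^\omega}\{p\in K_r:h_r(p)\in B_i\}.$$
The $K_r$ are pairwise disjoint, so $X_0\cap X_1=\kappa$. The diagonal of $\beta\kappa\times\beta\kappa$ therefore meets $X_0\times X_1$ in a closed discrete set of size $\kappa$.

It remains to show that $X=X_i$ is $\kappa$-compact. As $\kappa$ is regular, it suffices to show that every proper $\kappa$-complete filter $\mathcal F$ on the set $X$ has a cluster point in $X$. This is clear if some compact subset of $X$ is $\mathcal F$-positive. So assume that all compact subsets of $X$ are $\mathcal F$-null.

Each $X\cap K_r$ is the union of the compact sets $\{p\in K_r:h_r(p)=u\}$ for $u\in B_i$. Since $|B_i|<\kappa$,
$$X\setminus K_r\in\mathcal F\quad\text{for every }r\in\mathcal D^\omega.\tag{3}$$

For $A\subseteq\kappa$ write $[A]=\{p\in X:A\in p\}$, and abbreviate $[\{f\ge\xi\}]$ to $[f\ge\xi]$. We recursively choose $r_n\in\mathcal D$ and proper $\kappa$-complete filters $\mathcal F=\mathcal F_0\subseteq\mathcal F_1\subseteq\cdots$ on $X$ such that
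$$[r^{(n)}\ge\xi]\in\mathcal F_n\quad\text{for all }\xi<\kappa.\tag{4}$$
Here $r^{(n)}$ depends only on $r_0,\dots,r_{n-1}$.

For $n=0$, all points of $X\setminus\kappa$ are uniform. So the complement of $[r^{(0)}\ge\xi]$ consists of fewer than $\kappa$ points, and (4) holds because singletons are null.

Given $\mathcal F_n$, consider the map $A\mapsto[(r^{(n)})^{-1}A]$. By Lemma 3.2(a), it is a $\kappa$-complete Boolean homomorphism from $\mathfrak A$ to $\mathcal P(X)$. Thus
$$G=\{A\in\mathfrak A:[(r^{(n)})^{-1}A]\in\mathcal F_n\}$$
is a proper $\kappa$-complete filter of $\mathfrak A$. By (4), it contains the cobounded sets. By Lemma 3.1(c), choose $r_n\in\mathcal D$ with $G\subseteq F_{r_n}$.

Each set $[r^{(n+1)}\ge\xi]$ is $\mathcal F_n$-positive, since otherwise $\{r_n<\xi\}\in G\subseteq F_{r_n}$. These sets decrease as $\xi$ increases. Together with $\mathcal F_n$ they therefore generate a proper $\kappa$-complete filter $\mathcal F_{n+1}$. This completes the recursion and defines $r\in\mathcal D^\omega$.

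By (3) and (4), the set $[r^{(n)}\ge1]\setminus K_r$ belongs to $\mathcal F_n$. By Lemma 3.2(b), it is covered by the sets $[h_r=m]$ for $m>n$. Since $\mathcal F_n$ is countably complete, we can choose $m_n>n$ such that $[h_r=m_n]$ is $\mathcal F_n$-positive. Choose $u\in B_i$ containing the infinite set $\{m_n:n<\omega\}$.

The family
$$\bigcup_{n<\omega}\mathcal F_n\ \cup\ \{[h_r^{-1}U]:U\in u\}$$
has the finite intersection property. Indeed, given $Z\in\mathcal F_n$ and $U\in u$, there is $k\ge n$ with $m_k\in U$, and $Z\in\mathcal F_k$ meets $[h_r=m_k]$.

Let $p\in\beta\kappa$ lie in the closure of every member of this family. By (4), $p\in K_r$, and by construction $h_r(p)=u\in B_i$. So $p\in X$, and $p$ is a cluster point of $\mathcal F$. ∎

## 4. The Main Theorem and further consequences

**Lemma 4.1.** *If $\mathrm{NF}(\kappa)$ holds, then $\kappa$ is weakly measurable, ineffable and Ramsey. If also $2^\kappa=\kappa^+$, then $\kappa$ is measurable.*

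*Proof.* In each case we specify the relevant values of $\Phi$, and let $b,F$ be given by $\mathrm{NF}(\kappa)$.

*Weak measurability.* Given $A_\alpha\subseteq\kappa$ for $\alpha<\kappa^+$, put $\Phi(t)=A_{\operatorname{dom}t}$. Then $F$ decides every $A_\alpha$. If $2^\kappa=\kappa^+$, we can list all subsets of $\kappa$, and $F$ is then a normal measure.

*Ineffability.* Given $A_z\subseteq z$ for $z<\kappa$, put $\Phi(t)=\{z:\operatorname{dom}t\in A_z\}$ when $\operatorname{dom}t<\kappa$. Let $A=\{\xi<\kappa:b(\xi)=1\}$. By normality, $\{z:A_z=A\cap z\}\in F$, so this set is stationary.

*Ramseyness.* We follow Rowbottom's argument. Let $c_0:[\kappa]^{<\omega}\to2$, and list $[\kappa]^{<\omega}$ as $\langle s_\xi:\xi<\kappa\rangle$. A binary sequence $t$ of length at least $\kappa\cdot k$ codes colourings $c_1,\dots,c_k$ by $c_{l+1}(s_\xi)=t(\kappa\cdot l+\xi)$. For $t$ of length $\kappa\cdot k+\xi$, where $k<\omega$ and $\xi<\kappa$, put
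$$\Phi(t)=\{z<\kappa:s_\xi\subseteq z\text{ and }c_k(s_\xi\cup\{z\})=1\}.$$
For the colourings coded by $b$, and for every $s\in[\kappa]^{<\omega}$, the set
$$A_s=\{z:s\subseteq z\text{ and }c_k(s\cup\{z\})=c_{k+1}(s)\text{ for all }k<\omega\}$$
belongs to $F$. By normality, so does $H=\{z:z\in A_s\text{ for all }s\in[z]^{<\omega}\}$. Removing the largest element repeatedly gives $c_0(s)=c_n(\emptyset)$ for every $s\in[H]^n$. So $H$ is homogeneous. ∎

We use the following theorem of Jensen, Schimmerling, Schindler and Steel.

**Fact** [JSSS]. *Let $\mu\ge\aleph_3$ be regular, with $\eta^{\aleph_0}<\mu$ for all $\eta<\mu$. If $\square(\mu)$ and $\square_\mu$ both fail, then there is an inner model with a proper class of strong cardinals and a proper class of Woodin cardinals.*

Recall also that Jensen's principle $\square_\mu$ implies $\square(\mu^+)$.

**Proof of the Main Theorem.** By [M], $\kappa$ is inaccessible. If $\square(\nu)$ held for a regular $\nu\in[\kappa,\lambda]$, Theorem A would give two Lindelöf spaces of weight at most $\lambda$ whose product is not $\kappa$-compact. This proves (1). Part (2) follows from (1) and the Fact with $\mu=\kappa$.

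If $\lambda\ge2^\kappa$, then $\kappa$ is weakly compact by [HJ]. Subspaces of $\beta\kappa$ have weight at most $2^\kappa$, so Theorem B shows that $\mathrm{NF}(\kappa)$ holds. Parts (3) and (4) follow from Lemma 4.1. ∎

The next two corollaries use a standard observation. Every $\kappa$-complete ultrafilter on a $\kappa$-compact space converges. Hence so does every $\kappa$-complete ultrafilter on a product of $\kappa$-compact spaces.

**Corollary 4.2.** *Let $\kappa$ be weakly compact with $2^\kappa=\kappa^+$. Then $\kappa$ is measurable if and only if no product of two $\kappa$-compact spaces has a closed discrete subset of size $\kappa$.*

*Proof.* A nonprincipal ultrafilter concentrating on a closed discrete set cannot converge. With the observation above, this gives the forward direction. The converse follows from Theorem B and Lemma 4.1. ∎

Marun [M, Question 1] asks whether, for $\lambda<\mu$, a cardinal $\kappa\le\lambda$ can be $\lambda$-square compact without being $\mu$-square compact. The next corollary shows that square compactness can stop exactly at any $\lambda$ with $\lambda^{<\kappa}=\lambda$.

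**Corollary 4.3.**

*(a) The least weakly compact cardinal $\kappa$ is $\kappa$-square compact but not $2^\kappa$-square compact.*

*(b) Let $\kappa$ be strongly compact and let $\lambda=\lambda^{<\kappa}\ge\kappa$. There is a forcing extension, adding no $\lambda$-sequences of ordinals, in which $\kappa$ is $\lambda$-square compact but not $\lambda^+$-square compact.*

*Proof.* (a) The first assertion is the equivalence in [M]. The second follows from part (3) of the Main Theorem, since an ineffable cardinal is a limit of weakly compact cardinals.

(b) Force $\square_\lambda$ by initial segments. This forcing is $(\lambda+1)$-strategically closed [CFM], so it adds no $\lambda$-sequences of ordinals. By part (1) of the Main Theorem, $\kappa$ is not $\lambda^+$-square compact in the extension.

Since $\lambda^{<\kappa}=\lambda$, a ground-model fine $\kappa$-complete ultrafilter $U$ on $\mathcal P_\kappa(\lambda)$ remains one in the extension. Work there, and let $X$ be $\kappa$-compact of weight at most $\lambda$. If $X^2$ were not $\kappa$-compact, it would have an open cover $\{O_\xi:\xi<\lambda\}$ with no subcover of size $<\kappa$. For $\sigma\in\mathcal P_\kappa(\lambda)$, choose $x_\sigma\in X^2\setminus\bigcup_{\xi\in\sigma}O_\xi$. The image of $U$ under $\sigma\mapsto x_\sigma$ converges, so it contains some $O_\xi$. This contradicts fineness. ∎

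Finally, Theorem A bears on the problem of bounding the Lindelöf degree of a product of two Lindelöf spaces. Usuba [U1] obtained large degrees in Cohen extensions and asked what holds in ZFC.

**Corollary 4.4.** *If $V=L$, the Lindelöf degrees of products of two Lindelöf Hausdorff groups are unbounded. More generally, if these degrees have any upper bound, then there is an inner model with a proper class of Woodin cardinals and a proper class of strong cardinals.*

*Proof.* In $L$, the principle $\square_\mu$ holds for every infinite cardinal $\mu$, so Theorem A gives the first assertion. For the second, let $\theta\ge\aleph_2$ be an upper bound and put $\mu=(\theta^{\aleph_0})^+$. By Theorem A, both $\square(\mu)$ and $\square(\mu^+)$ fail, so the Fact applies. ∎
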